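\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{dhef}[theo]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[Non-local phase transitions with intermediate wells]{Non-local phase transitions with intermediate wells: a short proof of the sharp interface limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the $\Gamma$-convergence and compactness theorems of Garroni and Palladino for the suitably rescaled energies
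\[
\e^{2s}[u]^2_{H^s(Q)}+\int_Q W_\e(u)\,dx ,
\]
where $W_\e$ vanishes on the integers and has intermediate wells of vanishing height. The proof covers every $s\in[\frac12,1)$, every dimension and all the regimes. It compares the energy with difference quotients, and uses no two-well theorem, rearrangement, blow-up or polyhedral approximation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the sharp interface limit of non-local phase-field energies with two families of wells. The model case, on a cube $Q\subset\R^n$, is
\begin{equation}\label{model}
\frac1{|\log\e|}\iint_{Q\times Q}\frac{|u(x)-u(y)|^2}{|x-y|^{n+1}}\,dx\,dy+\frac1{\e|\log\e|}\int_Q W_\e(u)\,dx,
\end{equation}
with $W_\e=\min\{\dist^2(\cdot,\Z),\,\dist^2(\cdot,\Z+\frac12)+\delta_\e\}$ and $\delta_\e\to0$. In the theory of dislocations $u$ is a slip, and the wells of height $\delta_\e$ account for partial dislocations and stacking faults.

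Garroni and Palladino \cite{GP} found the $\Gamma$-limit of \eqref{model}. Let $\omega_{n-1}$ be the volume of the unit ball of $\R^{n-1}$. For $\delta_\e=\e|\log\e|$ the limit is
\[
\omega_{n-1}|Du|(Q)+\big|\{u\in\Z+\tfrac12\}\big|,\qquad u\in BV(Q;\tfrac12\Z),
\]
whereas for $\delta_\e=\e^\ell$ with $0<\ell<1$ it is $(2-\ell)\,\omega_{n-1}|Du|(Q)$ on $BV(Q;\Z)$. Their theorem also allows non-periodic intermediate wells and every $H^s$ seminorm with $\frac12\le s<1$.

The result belongs to a line of work that starts with Modica and Mortola \cite{MM,Modica}. For two wells, the fractional problem was solved in dimension one by Alberti, Bouchitt\'e and Seppecher \cite{ABS} when $s=\frac12$ (see \cite{PV} for all $s$), and in higher dimension by Savin and Valdinoci \cite{SV}. Heilmann \cite{Heilmann} gave a simplified proof for two wells and $s=\frac12$, based on interaction estimates in cylinders and on blow-up. For seminorms of higher order, Braides and Picerni \cite{BP} reduce the surface tension to dimension one by a Fourier argument in a cell formula. Periodic potentials with $s=\frac12$ were treated in \cite{GM,Kurzke}, and in the vector-valued case by Conti, Garroni and M\"uller \cite{CGM}.

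The only proof we know with intermediate wells is the one in \cite{GP}. It derives compactness from isoperimetric-type estimates for level sets and from the two-well theorems. Its lower bound uses those theorems again, together with rearrangement, slicing and blow-up. Its upper bound rests on polyhedral approximation, with separate $n$-dimensional constructions for $s=\frac12$ and $s>\frac12$.

Here we prove the same results without these tools. The main observation is that the first term of \eqref{model} is at least
\[
\int_{\mathbb S^{n-1}}\int_0^1\bigg(\frac1{\e^\tau}\int|u(x+\e^\tau\xi)-u(x)|^2\,dx\bigg)d\tau\,d\xi .
\]
In the bracket, $u$ can be rounded to the nearest well with a negligible error. If $\delta_\e=\e^\ell$ and $\tau<1-\ell$, it can even be rounded to the nearest integer. After rounding, the bracket dominates the $L^1$ norm of a difference quotient, so Fatou's lemma gives the sharp lower bound, including its dependence on $\ell$. For $s>\frac12$ we reach the same difference quotients by using the restrictions of $u$ to segments as competitors in the optimal profile problem. For the upper bound, a single change of variables carries an arbitrary one-dimensional profile to a smooth interface, for all $s$ and all regimes.

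Several ingredients are borrowed, although we prove all of them. From \cite{GP} we keep the comparison with a potential independent of $\e$, the truncation between consecutive wells, the weights with which the potential is shared among directions, and the recovery profile with a plateau. The separation of scales and the replacement of $u$ by a function with values in the wells come from \cite{CGM}. In particular, Lemma~\ref{lem:grid} adapts \cite[Proposition~4.1]{CGM}. Splitting a logarithmic range of scales also produces convex combinations in the theory of vortices \cite{ABCDP}. Lower bounds by averaging finite-difference energies go back to Gobbino \cite{Gobbino}, and the link between squared differences and jumps is studied in \cite{Poliakovsky}. The use of smooth level sets and signed distances follows Modica \cite{Modica}.

\section{Setting of the problem and main result}

Let $n\ge1$, let $Q\subset\R^n$ be an open cube and let $s\in[\frac12,1)$. Fix $d\in(0,\frac12]$ and a set $S=\{s_k\}_{k\in\Z}$ with $k+d\le s_k\le k+1-d$. Given $\delta_\e\ge0$ with $\delta_\e\to0$, put
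\[
W_\e:=\min\{\dist^2(\cdot,\Z),\,\dist^2(\cdot,S)+\delta_\e\},\qquad
\theta_\e:=\begin{cases}\e|\log\e|,& s=\frac12,\\ \e,& s>\frac12.\end{cases}
\]
For $u\in H^s(Q)$ the energy is
\[
F_\e(u):=\frac1{\theta_\e}\Big(\e^{2s}[u]^2_{H^s(Q)}+\int_QW_\e(u)\,dx\Big),\qquad
[u]^2_{H^s(Q)}:=\iint_{Q\times Q}\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\,dx\,dy,
\]
and $F_\e:=+\infty$ elsewhere in $L^1(Q)$. We write $\cU:=\Z\cup S$. There are two regimes, each with its own set $\cV$ of admissible phases.
\begin{itemize}
\item[(R1)] $\delta_\e/\theta_\e\to K\in[0,+\infty)$. Here $\cV:=\cU$.
\item[(R2)] $\delta_\e/\theta_\e\to+\infty$. Here $\cV:=\Z$. If $s=\frac12$, it is also assumed that $|\log\delta_\e|/|\log\e|\to\ell\in[0,1]$.
\end{itemize}
To treat all cases together, we set
\[
K:=0\ \text{ in (R2)},\qquad \ell:=1\ \text{ in (R1), and whenever }s>\tfrac12 .
\]

\subsection{The jump costs}

\begin{dhef}[Cost of the wells]
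Let $X$ be $\Z$ or $\cU$. For real $a\le b$, cut $[a,b]$ at the points of $X$, and let $\Phi_X(a,b)=\Phi_X(b,a)$ be the sum of the squared lengths of the pieces.
\end{dhef}

We do not require $a,b\in X$, and $\Phi_X$ is continuous on $\R^2$.

\begin{dhef}[Constants]
Let $\kappa_{1/2}:=2$. For $s>\frac12$, let $\kappa_s$ be the infimum of
\[
\mathcal E(w):=[w]^2_{H^s(\R)}+\int_\R\dist^2(w,\{0,1\})\,dt
\]
over all $w\in H^s_{\rm loc}(\R)$ with limits $0$ at $-\infty$ and $1$ at $+\infty$. Moreover, let
\[
C_{s,n}:=\int_{\R^{n-1}}(1+|z|^2)^{-\frac{n+2s}2}\,dz,\qquad \lambda_{s,n}:=C_{s,n}^{1/(2s)} .
\]
\end{dhef}

Integration over $\R^0$ means evaluation at $0$, so that $C_{s,1}=1$. We abbreviate $\kappa=\kappa_s$ and $\lambda=\lambda_{s,n}$.

\begin{dhef}[Jump cost]
For $a,b\in\cV$ we set
\[
\Psi(a,b):=\lambda\kappa\big((1-\ell)\,\Phi_\Z(a,b)+\ell\,\Phi_\cU(a,b)\big).
\]
\end{dhef}

In the notation of \cite{GP}, this is $\Psi_{\rm sup}$ in (R1) and $\Psi_{\rm sub}$ in (R2).

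\subsection{The \texorpdfstring{$\Gamma$}{Gamma}-convergence theorem}

The following two statements are the main results of \cite{GP}. Throughout, $\e$ tends to $0$ along an arbitrary sequence.

\begin{theo}[Compactness]\label{thm:comp}
Let $\sup_\e F_\e(u_\e)<+\infty$. There are integers $a_\e$ such that $\{u_\e-a_\e\}$ is relatively compact in $L^1(Q)$. For small $\e$, this sequence is bounded in $L^{n/(n-1)}(Q)$ if $n\ge2$, in every $L^q(Q)$ with $q<\infty$ if $n=1$, and in $L^\infty(Q)$ if $n=1$ and $s>\frac12$. If $u_\e\to u$ in $L^1(Q)$, then $u\in BV(Q;\cU)$, and $u\in BV(Q;\Z)$ in regime {\rm(R2)}.
\end{theo}

\begin{theo}[$\Gamma$-convergence]\label{thm:main}
In both regimes, $F_\e$ $\Gamma$-converges in $L^1(Q)$ to
\[
F(u):=\begin{cases}\displaystyle\int_{J_u}\Psi(u^+,u^-)\,d\Hn+K\,|\{u\in S\}|,& u\in BV(Q;\cV),\\[2mm] +\infty,&\text{otherwise,}\end{cases}
\]
where $J_u$ is the jump set of $u$ and $u^\pm$ are the traces on it.
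\end{theo}

The separate result of \cite{GP} for $s<\frac12$ already has a short proof, and we do not discuss it.

\subsection{Comparison estimates and strategy of the proof}

Let $W:=\dist^2(\cdot,\cU)$. As soon as $\delta_\e\le d^2/2$, we have
\begin{equation}\label{compare}
W+\delta_\e\chi_{\{\dist(\cdot,S)<d/4\}}\le W_\e\le W+\delta_\e,\qquad \delta_\e\dist^2(\cdot,\Z)\le W_\e .
\end{equation}
For the first inequality, note that $\dist(t,S)<d/4$ implies $\dist^2(t,\Z)\ge\dist^2(t,S)+d^2/2$. The others are immediate. Hence $F_\e(u_\e)\le M$ implies
\begin{equation}\label{close}
\int_Q\dist^2(u_\e,\cU)\,dx\le M\theta_\e,\qquad \delta_\e\int_Q\dist^2(u_\e,\Z)\,dx\le M\theta_\e .
\end{equation}

Next we write the surface energy as a total variation. For $X\in\{\Z,\cU\}$, let $g_X$ be the continuous function with $g_X(0)=0$ that has slope $q-p$ between any two consecutive points $p<q$ of $X$. Then
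\begin{equation}\label{key}
|g_X(a)-g_X(b)|=\Phi_X(a,b)\le|a-b|^2\qquad\text{for }a,b\in X.
\end{equation}
The function $\psi:=(1-\ell)g_\Z+\ell g_\cU$ has slopes in $[d,1]$, and $\Psi(a,b)=\lambda\kappa|\psi(a)-\psi(b)|$ for $a,b\in\cV$. The derivative of a $BV$ function with uniformly separated values consists only of its jump part. Therefore
\begin{equation}\label{TV}
F(u)=\lambda\kappa\,|D(\psi\circ u)|(Q)+K|\{u\in S\}|\qquad\text{for }u\in BV(Q;\cV).
\end{equation}

\subsubsection*{Strategy of the proof}
Section~\ref{sec:comp} obtains compactness by rounding the averages of $u_\e$ on one grid. Section~\ref{sec:profile} draws two consequences from the definition of $\kappa_s$. In Section~\ref{sec:lower} we bound each directional derivative of $\psi\circ u$ by a directional energy, and then average over directions. In Section~\ref{sec:upper} we build profiles on the line and compose them with signed distances.

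Besides the coarea formula and Sard's theorem, we use the following textbook facts (see \cite[Chapter~3]{AFP} and \cite{DPV}).
\begin{itemize}
\item $BV(Q)$ embeds compactly in $L^1(Q)$, and the total variation is $L^1$ lower semicontinuous. If $v$ has mean zero, then $\|v\|_{L^{n/(n-1)}(Q)}\le C|Dv|(Q)$, with exponent $\infty$ when $n=1$.
\item For $v\in BV(Q)$ there are $\phi_j\in C_c^\infty(\R^n)$ with $\phi_j\to v$ in $L^1(Q)$ and $\int_Q|\nabla\phi_j|\to|Dv|(Q)$.
\item Lipschitz functions are dense in $H^s(Q)$. The space $H^s(0,1)$ embeds in $L^q(0,1)$ for every $q<\infty$ if $s=\frac12$, and for $q=\infty$ if $s>\frac12$.
\end{itemize}
The letter $C$ denotes constants independent of $\e$.

\section{Compactness}\label{sec:comp}

We first approximate a function of bounded energy by a piecewise constant one, following \cite{CGM}.

\begin{lemma}\label{lem:grid}
Let $F_\e(u)\le M$ with $\e$ small. There are a partition of $Q$ into cubes of side $r$ and a function $\bar u:Q\to\cU$, equal on each cube $R$ to a point of $\cU$ nearest to the mean $u_R$ of $u$, such that
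\[
\|u-\bar u\|^2_{L^2(Q)}\le Cr,\qquad |D\bar u|(Q)\le C .
\]
Here $\e^{1/2}\le r\le\e^{1/4}$ if $s=\frac12$, and $\e\le r\le2\e$ if $s>\frac12$.
\end{lemma}

\begin{proof}
Let $r_j$ be $2^{-j}$ times the side of $Q$, and set
\[
I(r):=r^{-n}\iint_{\{x,y\in Q:\ |x-y|\le2\sqrt n\,r\}}|u(x)-u(y)|^2\,dx\,dy .
\]
Summing a geometric series under the integral, we find
\[
\sum_{j\ge0}r_j^{-2s}I(r_j)\le C[u]^2_{H^s(Q)}\le C\theta_\e\e^{-2s}.
\]
Hence $I(r)\le Cr$ for some $r=r_j$ in the stated range. Indeed, if $s>\frac12$ any such $r_j$ will do, and if $s=\frac12$ the range contains at least $|\log\e|/C$ of the $r_j$. In both cases $\theta_\e\le r$.

Divide $Q$ into cubes of side $r$, and write $R\sim R'$ when two of them share a face. By Jensen's inequality,
\[
\sum_R\int_R|u-u_R|^2\,dx+r^n\sum_{R\sim R'}|u_R-u_{R'}|^2\le I(r)\le Cr .
\]
Let $m_R$ be the value of $\bar u$ on $R$. Since $|u_R-m_R|\le|u_R-u(x)|+\dist(u(x),\cU)$ for $x\in R$, estimate \eqref{close} gives $r^n\sum_R|u_R-m_R|^2\le Cr$. It follows that $\|u-\bar u\|_{L^2}^2\le Cr$ and $r^n\sum_{R\sim R'}|m_R-m_{R'}|^2\le Cr$. Distinct wells are at least $d$ apart, so
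\[
|D\bar u|(Q)=r^{n-1}\sum_{R\sim R'}|m_R-m_{R'}|\le\frac{r^{n-1}}d\sum_{R\sim R'}|m_R-m_{R'}|^2\le C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Let $\bar u_\e$ be given by Lemma~\ref{lem:grid}, and let $a_\e$ be the integer part of its mean. Then $\bar u_\e-a_\e$ is bounded in $BV(Q)$ and in $L^{n/(n-1)}(Q)$, while $u_\e-\bar u_\e\to0$ in $L^2(Q)$. This proves the relative compactness. It also proves the bound for $n\ge2$, because then $n/(n-1)\le2$.

If $u_\e\to u$ in $L^1(Q)$, then $\bar u_\e\to u$ as well, so $u\in BV(Q;\cU)$. In (R2), the second estimate in \eqref{close} forces $u\in\Z$ a.e.

Finally, let $n=1$. Then $\bar u_\e-a_\e$ is bounded in $L^\infty$, and $|\bar u_\e-(u_\e)_R|\le1$ on each interval $R$. By the Sobolev embedding and scaling,
\[
\|u_\e-(u_\e)_R\|_{L^q(R)}\le C_q\,r^{\frac1q+s-\frac12}[u_\e]_{H^s(R)} .
\]
For $s>\frac12$ and $q=\infty$ the right-hand side is bounded, since $r\le2\e$. For $s=\frac12$ and $2\le q<\infty$, the sum over $R$ of its $q$-th powers is at most $Cr[u_\e]^q_{H^{1/2}(Q)}\le C\e^{1/4}|\log\e|^{q/2}$, which tends to $0$.
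\end{proof}

\section{The optimal profile problem for \texorpdfstring{$s>\frac12$}{s>1/2}}\label{sec:profile}

Let $s>\frac12$. We need two facts about $\kappa$, and neither requires a minimizer. Both come from the normalized truncation
\[
\Pi_{p,q}(y):=\frac{\big((y\vee p)\wedge q\big)-p}{q-p},\qquad p<q .
\]
If a set $X\subset\R$ does not meet $(p,q)$, then
\begin{equation}\label{clip}
(q-p)\dist(\Pi_{p,q}(y),\{0,1\})=\dist(y,\R\setminus(p,q))\le\dist(y,X)\,\chi_{(p,q)}(y).
\end{equation}

\begin{lemma}\label{lem:profile}
Let $f:\R\to\R$ be Lipschitz, and constant on $(-\infty,0]$ and on $[r,+\infty)$. For every $\e>0$,
\[
\lambda\kappa\,\Phi_\cU(f(0),f(r))\le C_{s,n}\,\e^{2s-1}[f]^2_{H^s(\R)}+\frac1\e\int_0^rW(f)\,dt .
\]
\end{lemma}

\begin{proof}
We may assume $f(0)<f(r)$. Let $f(0)=p_0<\dots<p_m=f(r)$ be the subdivision determined by $\cU$, and set $\tilde f(t):=f(\lambda\e t)$. Each $w_i:=\Pi_{p_{i-1},p_i}\circ\tilde f$ is admissible for $\kappa$, and equals $0$ or $1$ outside $(0,r/(\lambda\e))$. Moreover,
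\[
\sum_i(p_i-p_{i-1})|w_i(t)-w_i(\tau)|\le|\tilde f(t)-\tilde f(\tau)| .
\]
Together with \eqref{clip}, this gives
\[
\kappa\sum_i(p_i-p_{i-1})^2\le\sum_i(p_i-p_{i-1})^2\mathcal E(w_i)\le(\lambda\e)^{2s-1}[f]^2_{H^s(\R)}+\frac1{\lambda\e}\int_0^rW(f)\,dt .
\]
Multiply by $\lambda$ and use $\lambda^{2s}=C_{s,n}$.
\end{proof}

\begin{lemma}\label{lem:finite}
For every $\eta>0$ there are $T>0$ and $w:\R\to[0,1]$ with $w=0$ on $(-\infty,0]$, $w=1$ on $[T,+\infty)$ and $\mathcal E(w)\le\kappa+\eta$.
\end{lemma}

\begin{proof}
Take an admissible $w_0$ with $\mathcal E(w_0)<\kappa+\eta$, and a small $\gamma>0$. The function $w:=\Pi_{\gamma,1-\gamma}\circ w_0$ equals $0$ near $-\infty$ and $1$ near $+\infty$. By \eqref{clip}, $\mathcal E(w)\le(1-2\gamma)^{-2}\mathcal E(w_0)\le\kappa+\eta$. It remains to translate $w$.
\end{proof}

\section{Lower bound}\label{sec:lower}

We first treat one direction, then average over directions, and finally add the bulk term. In the first two steps we assume that
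\begin{equation}\label{standing}
u_\e\text{ is Lipschitz},\qquad \sup_\e\|u_\e\|_\infty<+\infty,\qquad F_\e(u_\e)\le M,\qquad u_\e\to u\text{ in }L^1(Q).
\end{equation}
By Theorem~\ref{thm:comp}, $u\in BV(Q;\cV)$. We fix an open cube $A\subseteq Q$ and write $A_h:=A\cap(A-h)$.

\subsection{Lower bound in one direction}

For $h\in\R^n$ and $\xi\in\R^n\setminus\{0\}$, define
\begin{gather*}
\Delta_\e(h):=\int_{A_h}|u_\e(x+h)-u_\e(x)|^2\,dx,\qquad N_\e(\xi):=\int_0^\infty\frac{\Delta_\e(t\xi)}{t^{1+2s}}\,dt,\\
G_\e(\xi):=\frac1{\theta_\e}\Big(2C_{s,n}\,\e^{2s}N_\e(\xi)+\int_AW(u_\e)\,dx\Big).
\end{gather*}
We shall use the lower semicontinuity of difference quotients: if $v_j\to v\in BV(A)$ in $L^1(A)$ and $r_j\to0^+$, then
\begin{equation}\label{dq}
\liminf_{j\to\infty}\frac1{r_j}\int_{A_{r_j\xi}}|v_j(x+r_j\xi)-v_j(x)|\,dx\ge|\xi\cdot Dv|(A).
\end{equation}
This holds because the quotients converge to $\xi\cdot Dv$ in distributions, as one sees by moving the difference onto the test function.

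\begin{prop}\label{prop:dir}
Under \eqref{standing}, for every $\xi\ne0$,
\[
\liminf_{\e\to0}G_\e(\xi)\ge\lambda\kappa\,|\xi\cdot D(\psi\circ u)|(A).
\]
\end{prop}

\begin{proof}
\emph{Case $s=\frac12$.} Here $2C_{s,n}=\lambda\kappa$, and the substitution $t=\e^\tau$ gives
\begin{equation}\label{scales}
G_\e(\xi)\ge\frac{\lambda\kappa}{|\log\e|}\int_\e^1\frac{\Delta_\e(t\xi)}{t^2}\,dt=\lambda\kappa\int_0^1\frac{\Delta_\e(\e^\tau\xi)}{\e^\tau}\,d\tau .
\end{equation}
Fix $\tau\in(0,1)$ and put $r:=\e^\tau$. Let $X:=\Z$ if $\tau<1-\ell$, and $X:=\cU$ otherwise. Let $\hat u_\e(x)$ be the point of $X$ nearest to $u_\e(x)$, the smaller one in case of a tie. We have $\theta_\e=o(r)$. If $\tau<1-\ell$, we are in (R2) and also $\theta_\e/\delta_\e=\e^{1-\ell+o(1)}=o(r)$. In either case \eqref{close} gives
\[
\|\hat u_\e-u_\e\|^2_{L^2(Q)}=o(r).
\]
By \eqref{key} and the triangle inequality in $L^2$,
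\begin{align*}
\Big(\frac1r\int_{A_{r\xi}}\big|g_X(\hat u_\e(x+r\xi))-g_X(\hat u_\e(x))\big|\,dx\Big)^{1/2}
&\le\Big(\frac1r\int_{A_{r\xi}}|\hat u_\e(x+r\xi)-\hat u_\e(x)|^2\,dx\Big)^{1/2}\\
&\le\Big(\frac{\Delta_\e(r\xi)}r\Big)^{1/2}+o(1).
\end{align*}
Since $g_X\circ\hat u_\e\to g_X\circ u$ in $L^1$, inequality \eqref{dq} yields $\liminf_\e\e^{-\tau}\Delta_\e(\e^\tau\xi)\ge|\xi\cdot D(g_X\circ u)|(A)$. By Fatou's lemma in \eqref{scales},
\[
\liminf_{\e\to0}G_\e(\xi)\ge\lambda\kappa\Big((1-\ell)\,|\xi\cdot D(g_\Z\circ u)|(A)+\ell\,|\xi\cdot D(g_\cU\circ u)|(A)\Big),
\]
and the claim follows from the definition of $\psi$.

\smallskip
\emph{Case $s>\frac12$.} Here $\psi=g_\cU$. Passing to a subsequence, we may assume that the lower limit is a finite limit, so that $\e^{2s-1}N_\e(\xi)\le C$. Fix $r>0$ and write $\bar t:=(t\vee0)\wedge r$. For $x\in A_{r\xi}$ define
\[
f_x(t):=u_\e(x+\bar t\,\xi),\qquad t\in\R .
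\]
The segment $[x,x+r\xi]$ lies in $A$, and therefore
\[
\int_{A_{r\xi}}\int_0^rW(f_x)\,dt\,dx\le r\int_AW(u_\e)\,dx,\qquad
\int_{A_{r\xi}}|f_x(t)-f_x(\tau)|^2\,dx\le\Delta_\e(|\bar t-\bar\tau|\,\xi).
\]
We integrate the second inequality against $|t-\tau|^{-1-2s}$. Separating the cases in which two, one or none of $t,\tau$ lie in $(0,r)$, we get
\[
\int_{A_{r\xi}}[f_x]^2_{H^s(\R)}\,dx\le2rN_\e(\xi)+\frac2s\int_0^r\frac{\Delta_\e(t\xi)}{t^{2s}}\,dt+\frac{r^{1-2s}}{s(2s-1)}\Delta_\e(r\xi).
\]
Since $\Delta_\e\le C$ and $s<1$, the Cauchy--Schwarz inequality gives
\[
\int_0^r\frac{\Delta_\e(t\xi)}{t^{2s}}\,dt\le N_\e(\xi)^{1/2}\Big(C\int_0^rt^{1-2s}\,dt\Big)^{1/2}\le C\e^{\frac12-s}.
\]
Thus, after multiplication by $\e^{2s-1}$, the last two terms tend to $0$. Applying Lemma~\ref{lem:profile} to $f_x$ and integrating in $x$, we obtain
\[
\frac{\lambda\kappa}r\int_{A_{r\xi}}\Phi_\cU\big(u_\e(x),u_\e(x+r\xi)\big)\,dx\le G_\e(\xi)+o(1).
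\]
Let $\e\to0$. By bounded convergence and \eqref{key}, the integral tends to $\int_{A_{r\xi}}|\psi(u(x+r\xi))-\psi(u(x))|\,dx$. Now let $r\to0$ and use \eqref{dq}.
\end{proof}

\subsection{Lower bound in dimension \texorpdfstring{$n$}{n}}

Consider the reference energy
\[
E_\e(u;A):=\frac1{\theta_\e}\Big(\e^{2s}[u]^2_{H^s(A)}+\int_AW(u)\,dx\Big).
\]

\begin{prop}\label{prop:lower}
Under \eqref{standing},
\begin{equation}\label{surface}
\liminf_{\e\to0}E_\e(u_\e;Q)\ge\lambda\kappa\,|D(\psi\circ u)|(Q).
\end{equation}
\end{prop}

\begin{proof}
Let $v:=\psi\circ u$, and choose a unit vector $\nu$ such that $Dv(A)=|Dv(A)|\,\nu$. In the identity $[u_\e]^2_{H^s(A)}=\int_{\R^n}\Delta_\e(h)|h|^{-n-2s}\,dh$, substitute $h=t(\nu+z)$ with $t\in\R$ and $z\in\nu^\perp$. Since $dh=|t|^{n-1}\,dt\,dz$ and $\Delta_\e$ is even, we find
\[
E_\e(u_\e;A)=\int_{\nu^\perp}G_\e(\nu+z)\,dP(z),\qquad dP(z):=C_{s,n}^{-1}(1+|z|^2)^{-\frac{n+2s}2}\,dz,
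\]
where $P$ is a probability measure. For every $z\in\nu^\perp$,
\[
|(\nu+z)\cdot Dv|(A)\ge(\nu+z)\cdot Dv(A)=|Dv(A)| .
\]
Hence Proposition~\ref{prop:dir} and Fatou's lemma give $\liminf_\e E_\e(u_\e;A)\ge\lambda\kappa|Dv(A)|$.

The energy is superadditive in $A$. So, for finitely many disjoint open cubes $A^j\subseteq Q$,
\[
\liminf_{\e\to0}E_\e(u_\e;Q)\ge\lambda\kappa\sum_j|Dv(A^j)| .
\]
The supremum of these sums is $|Dv|(Q)$. To see this, let $\varphi\in C_c(Q;\R^n)$ with $|\varphi|\le1$. Take a fine grid whose faces are $|Dv|$-negligible, and let $A^j$ be its cubes that meet the support of $\varphi$. By uniform continuity, $\int\varphi\cdot dDv\le\sum_j|Dv(A^j)|+o(1)$ as the mesh tends to $0$.
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main} (lower bound)]
Let $u_\e\to u$ in $L^1(Q)$. We may assume $F_\e(u_\e)\le M$, and then $u\in BV(Q;\cV)$ by Theorem~\ref{thm:comp}. Since $F_\e$ is continuous on $H^s(Q)$, we may also assume that each $u_\e$ is Lipschitz.

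Truncation at the integer levels $\pm k$ increases neither $E_\e$ nor $F_\e$, and the truncated sequence satisfies \eqref{standing}. We apply Proposition~\ref{prop:lower} to it and let $k\to\infty$. By lower semicontinuity of the total variation, \eqref{surface} holds for $u_\e$ itself. Finally, by \eqref{compare},
\[
F_\e(u_\e)\ge E_\e(u_\e;Q)+\frac{\delta_\e}{\theta_\e}\,\big|\{\dist(u_\e,S)<d/4\}\big| .
\]
By convergence in measure, the lower limit of the last term is at least $K|\{u\in S\}|$. In view of \eqref{TV}, $\liminf_\e F_\e(u_\e)\ge F(u)$.
\end{proof}

\section{Upper bound}\label{sec:upper}

We construct the transition between two consecutive phases on the line, carry it to smooth interfaces, and conclude by density. Only the first step distinguishes between the regimes and between the values of $s$.

\subsection{Dimension one}

\begin{lemma}\label{lem:1d}
Let $a<b$ be consecutive points of $\cV$ and let $\eta>0$. There are $\rho_\e\to0$ and $f_\e:\R\to[a,b]$, with $f_\e=a$ on $(-\infty,-\rho_\e]$ and $f_\e=b$ on $[\rho_\e,+\infty)$, such that
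\begin{equation}\label{1d}
\limsup_{\e\to0}\frac1{\theta_\e}\Big(C_{s,n}\,\e^{2s}[f_\e]^2_{H^s(-1,1)}+\int_{-\rho_\e}^{\rho_\e}W_\e(f_\e)\,dt\Big)\le\Psi(a,b)+\eta .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. A unit transition.} If $s>\frac12$, take $w$ and $T$ from Lemma~\ref{lem:finite}, with $\eta/\lambda$ in place of $\eta$. If $s=\frac12$, take $w(t):=(t\vee0)\wedge1$ and $T:=1$. The function $w_\e(t):=w(t/(\lambda\e))$ passes from $0$ to $1$ on $[0,T_\e]$, where $T_\e:=T\lambda\e$. We claim that
\[
e_\e:=\frac1{\theta_\e}\Big(C_{s,n}\,\e^{2s}[w_\e]^2_{H^s(-2,2)}+\int_\R\dist^2(w_\e,\{0,1\})\,dt\Big)\le\lambda\kappa+\eta+o(1).
\]
For $s>\frac12$, scaling gives $e_\e\le\lambda\,\mathcal E(w)$. For $s=\frac12$, the last integral is $O(\e)$. Moreover $\int_\R|w_\e(t+h)-w_\e(t)|^2\,dt\le\min\{|h|,h^2/(\lambda\e)\}$, whence
\[
[w_\e]^2_{H^{1/2}(-2,2)}\le2\int_0^4\min\Big\{\frac1h,\frac1{\lambda\e}\Big\}\,dh=2|\log\e|+O(1).
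\]
This proves the claim. In both constructions below $\rho_\e\delta_\e/\theta_\e\to0$, so by \eqref{compare} it is enough to check \eqref{1d} with $W$ in place of $W_\e$.

\smallskip
\emph{Step 2. Regime {\rm(R1)}.} Take $f_\e:=a+(b-a)w_\e$ and $\rho_\e:=T_\e$. The energy is at most $(b-a)^2e_\e$, and $\Psi(a,b)=\lambda\kappa(b-a)^2$.

\smallskip
\emph{Step 3. Regime {\rm(R2)}.} Now $a\in\Z$ and $b=a+1$. Put $\alpha:=s_a-a$ and $\beta:=1-\alpha$. Let $L_\e:=\e/\delta_\e$ if $s=\frac12$, and $L_\e:=\e/\sqrt{\delta_\e}$ if $s>\frac12$. In both cases
\begin{equation}\label{plateau}
L_\e\to0,\qquad\frac{L_\e\delta_\e}{\theta_\e}\to0,\qquad\frac{\e^{2s}}{\theta_\e}\int_{L_\e}^1\tau^{-2s}\,d\tau\to1-\ell .
\end{equation}
Take $\rho_\e:=L_\e+T_\e$ and
\[
f_\e(t):=a+\alpha\,w_\e(t+T_\e)+\beta\,w_\e(t-L_\e),
\]
which equals $s_a$ on $[0,L_\e]$. Expand $|f_\e(t)-f_\e(\tau)|^2$ for $t<\tau$. The mixed term is at most $2\alpha\beta$, and it vanishes unless $t<0$ and $\tau>L_\e$. Its contribution to $[f_\e]^2_{H^s(-1,1)}$ is therefore at most
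\[
4\alpha\beta\int_{L_\e}^1\int_{-\infty}^0\frac{dt\,d\tau}{(\tau-t)^{1+2s}}=\frac{2\alpha\beta}s\int_{L_\e}^1\tau^{-2s}\,d\tau .
\]
The rest of the energy is at most $(\alpha^2+\beta^2)e_\e$. Recall that $\ell=1$ if $s>\frac12$, and that $C_{s,n}/s=\lambda\kappa$ if $s=\frac12$. By \eqref{plateau}, the upper limit in \eqref{1d} is at most
\[
\lambda\kappa\big(\alpha^2+\beta^2+2\alpha\beta(1-\ell)\big)+\eta=\Psi(a,b)+\eta.\qedhere
\]
\end{proof}

\subsection{Arbitrary dimension}

Enumerate $\cV=\{b_i\}_{i\in\Z}$ increasingly, with $b_0=0$, and let $I_i$ be the open interval $(\psi(b_i),\psi(b_{i+1}))$. Thus $\Psi(b_i,b_{i+1})=\lambda\kappa|I_i|$. We call $u:\R^n\to\cV$ \emph{regular} if there are $\phi\in C_c^\infty(\R^n)$ and regular values $t_i\in I_i$ of $\phi$ such that
\[
u=b_i\quad\text{on }\{t_{i-1}<\phi\le t_i\}.
\]
Since $t_i\ne0$, the interfaces $\Sigma_i:=\{\phi=t_i\}$ are disjoint compact smooth hypersurfaces (finite sets if $n=1$). Only finitely many of them are non-empty. Let $F''$ denote the $\Gamma$-upper limit of $F_\e$.

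\begin{prop}\label{prop:upper}
If $u$ is regular, then
\[
F''(u)\le\lambda\kappa\sum_i|I_i|\,\Hn(\Sigma_i\cap\overline Q)+K\,|Q\cap\{u\in S\}| .
\]
\end{prop}

\begin{proof}
We consider only the indices with $\Sigma_i\neq\emptyset$. Let $\sigma_i$ be the signed distance from $\Sigma_i$, positive on $\{\phi>t_i\}$. For small $\rho\in(0,\frac13)$ the tubes $\{|\sigma_i|<3\rho\}$ are disjoint, and $\sigma_i$ is smooth in its tube, with $|\nabla\sigma_i|=1$ and $|\nabla^2\sigma_i|\le C$. In this proof $C$ is also independent of $\rho$. For $|t|<2\rho$, the set $\{\sigma_i=t\}\cap Q$ lies in the image of $\Sigma_i\cap\{\dist(\cdot,Q)\le2\rho\}$ under the map $p\mapsto p+t\nabla\sigma_i(p)$. Hence
\begin{equation}\label{area}
H_i(\rho):=\sup_{|t|<2\rho}\Hn(\{\sigma_i=t\}\cap Q)\le\Hn(\Sigma_i\cap\overline Q)+o(1)\qquad\text{as }\rho\to0 .
\end{equation}

Fix $\rho$ and $\eta$, and let $f^i_\e$ be the profile from $b_i$ to $b_{i+1}$ given by Lemma~\ref{lem:1d}. The width $\rho_\e$ constructed there does not depend on $i$, and we take $\e$ so small that $\rho_\e<\rho$. Set
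\[
u_\e:=f^i_\e\circ\sigma_i\ \text{ on }\{|\sigma_i|<3\rho\},\qquad u_\e:=u\ \text{ elsewhere.}
\]
These functions are uniformly bounded, and they differ from $u$ only within distance $\rho_\e$ of the interfaces. In particular $u_\e\to u$ in $L^1(Q)$.

The pairs with $|x-y|\ge\rho$ contribute to $[u_\e]^2_{H^s(Q)}$ an amount bounded in $\e$. This is negligible, since $\e^{2s}/\theta_\e\to0$. If $x$ is at distance at least $2\rho$ from every interface, then $u_\e$ is constant on the ball $B_\rho(x)$.

It remains to consider a point $x$ with $t:=\sigma_i(x)\in(-2\rho,2\rho)$. Let $\pi$ be the orthogonal projection onto $\nabla\sigma_i(x)^\perp\simeq\R^{n-1}$, and consider the map
\[
y\mapsto(z,\tau):=\big(\pi(y-x),\sigma_i(y)\big).
\]
Its differential is an isometry at $x$, and stays within $C\rho$ of that isometry on $B_\rho(x)$. So the map is $(1+C\rho)$-bi-Lipschitz on this ball. Changing variables,
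\begin{align*}
\int_{B_\rho(x)}\frac{|u_\e(x)-u_\e(y)|^2}{|x-y|^{n+2s}}\,dy
&\le(1+C\rho)\int_{-1}^1\int_{\R^{n-1}}\frac{|f^i_\e(t)-f^i_\e(\tau)|^2}{(|z|^2+|t-\tau|^2)^{\frac{n+2s}2}}\,dz\,d\tau\\
&=(1+C\rho)\,C_{s,n}\int_{-1}^1\frac{|f^i_\e(t)-f^i_\e(\tau)|^2}{|t-\tau|^{1+2s}}\,d\tau .
\end{align*}
We integrate in $x$ using the coarea formula for $\sigma_i$, and treat the potential on $\{|\sigma_i|<\rho_\e\}$ in the same way. Outside these layers $W_\e(u_\e)\le\delta_\e\chi_{\{u\in S\}}$. Altogether,
\begin{align*}
F_\e(u_\e)\le{}&(1+C\rho)\sum_i\frac{H_i(\rho)}{\theta_\e}\Big(C_{s,n}\,\e^{2s}[f^i_\e]^2_{H^s(-1,1)}+\int_{-\rho_\e}^{\rho_\e}W_\e(f^i_\e)\,dt\Big)\\
&+\frac{\delta_\e}{\theta_\e}\,|Q\cap\{u\in S\}|+o(1).
\end{align*}
In (R2) the set $\{u\in S\}$ is empty. We let $\e\to0$ using \eqref{1d}, and then $\rho,\eta\to0$ using \eqref{area}.
\end{proof}

\subsection{Proof of the upper bound}

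\begin{proof}[Proof of Theorem~\ref{thm:main} (upper bound)]
Let $u\in BV(Q;\cV)$, $v:=\psi\circ u$ and $\eta>0$. Choose $\phi\in C_c^\infty(\R^n)$ with $\|\phi-v\|_{L^1(Q)}\le\eta^2$ and $\int_Q|\nabla\phi|\,dx\le|Dv|(Q)+\eta$. Set
\[
m(t):=\Hn(\{\phi=t\}\cap\overline Q)+\frac1\eta\,\big|Q\cap(\{\phi>t\}\,\triangle\,\{v>t\})\big| .
\]
By the coarea formula and Fubini's theorem, $\int_\R m\,dt\le|Dv|(Q)+2\eta$. By Sard's theorem, each $I_i$ contains a regular value $t_i$ of $\phi$ with $|I_i|\,m(t_i)\le\int_{I_i}m\,dt$.

Let $u^\eta$ be the regular function defined by $\phi$ and these values. For every $t\in I_i$ we have $\{\psi\circ u^\eta>t\}=\{\phi>t_i\}$ and $\{v>t\}=\{v>t_i\}$. Consequently
\[
\sum_i|I_i|\,\Hn(\Sigma_i\cap\overline Q)+\frac1\eta\,\|\psi\circ u^\eta-v\|_{L^1(Q)}=\sum_i|I_i|\,m(t_i)\le|Dv|(Q)+2\eta .
\]
Thus $u^\eta\to u$ in $L^1(Q)$ as $\eta\to0$. Since distinct wells are at least $d$ apart, also $|Q\cap\{u^\eta\ne u\}|\to0$. A $\Gamma$-upper limit is lower semicontinuous, so Proposition~\ref{prop:upper} and \eqref{TV} give
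\[
F''(u)\le\liminf_{\eta\to0}F''(u^\eta)\le\lambda\kappa\,|Dv|(Q)+K|\{u\in S\}|=F(u).\qedhere
\]
\end{proof}

\section*{Use of AI}
This paper, including its proofs, was written by Claude, an AI system developed by Anthropic.

\end{document}
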